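\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\For}{\mathrm{For}}
\newcommand{\Trap}{\mathrm{Trap}}
\newcommand{\Graph}{\mathrm{Graph}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\oxi}{\overline\xi}

\title{A short proof of the absence of percolation\\ for Poissonian systems of stopped paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent continuous paths start from the points of a planar Poisson process, and each one is frozen when it meets the trace left by another. Coupier, Dereudre and Gou\'er\'e proved that all clusters of frozen paths are finite, provided that the model is well defined, that arbitrarily small loops can form, and that the maximal displacement of a path up to some positive time has a finite second moment. We give a short self-contained proof under the same assumptions. It rests on an explicit formula which confines the lifetime of a path to a finite set determined by the nearby paths, whatever happens farther away. One hierarchy of good and bad cells then controls all the long-range effects.
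\end{abstract}

\tableofcontents

\section{Introduction}

In a stopped germ-grain model, sets called grains grow from the points of a point process, and a grain ceases to grow when it runs into another one. H\"aggstr\"om and Meester \cite{HM} showed that there is no infinite cluster when the grains are discs growing at equal speed from Poisson points. Thin grains are harder to handle. They can travel far, and a change in one lifetime can spread through an arbitrarily long chain of collisions. This note concerns grains which are arbitrary continuous curves.

\subsection*{The model}

Each point $x$ of a homogeneous Poisson process in $\R^2$ receives an independent continuous path $h_x$ with law $\mu$. The curve $t\mapsto x+h_x(t)$ is drawn until it touches what has already been drawn of another curve. The two points are then joined by an edge, and one asks whether the resulting graph has an infinite component.

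\subsection*{Results}

We reprove the main theorem of Coupier, Dereudre and Gou\'er\'e \cite{CDG}, stated below as Theorem~\ref{t}, with no change in its hypotheses or conclusion. Only the proof is new. It uses no lemma of \cite{CDG}, and its only outside inputs are the basic properties of Poisson processes \cite{LP}. Whether the moment assumption can be removed, as asked in \cite{CDG}, is not addressed here.

\subsection*{Comparison with the literature}

Line-segment models were introduced in \cite{DEL}. Absence of percolation was obtained in \cite{Hirsch} for four directions, in \cite{CDL1} for isotropic directions, and in \cite{CDL2} for random speeds with a super-exponential moment. The theorem of \cite{CDG} covers speeds with a second moment, as well as Brownian paths.

The proof in \cite{CDG} builds an augmented model and runs two separate multi-scale analyses, one for the size of the augmented grains and one for the percolation of bad points. It localizes the dynamics by means of blurred lifetimes, admissible scenarios, a modified dynamics and a dominant time. None of these localization devices is needed here, nor is the augmented model.

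Several ideas are nevertheless borrowed. The reduction to forward sets by mass transport goes back to \cite{DL,DEL}. Cutting a forward set with a small loop, and bounding the number of places where this can be done, is the strategy of \cite{CDL1,CDL2}. From \cite{CDG} we take the use of loops as obstacles, the use of three sub-crossings at each scale, and the idea that finitely many local possibilities suffice, together with a time mesh adapted to the number of nearby paths. The quadratic recursion under a second moment is due to Gou\'er\'e \cite{G}.

\subsection*{Ingredients of the proof}

Every stopped grain points to a grain that it hits, and it is enough to show that following these arrows always leads to a cycle. Call a place a trap if a loop of a given size $\alpha$, inserted there, would catch the sequence of arrows without disturbing its past. A counting argument shows that each sequence has finitely many traps. Two ingredients show that an infinite sequence would have infinitely many.

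\begin{itemize}
\item \textbf{A formula for lifetimes.} If $x$ points to $y$, the lifetime of $x$ is an explicit function of the lifetime of $y$. The value does not change if the latter is replaced by any earlier time at which $y$ has already reached the point of impact. After a bounded number of arrows, such a time can be found in a fixed discrete set. Lifetimes thus belong to a finite set computed from the nearby paths (Lemma~\ref{l:finite}), and so the room available for a loop has a local lower bound.
\item \textbf{One hierarchy of cells.} Fast paths, long grains and lack of room are treated as defects in the same renormalization scheme. For long grains we only estimate the probability that one \emph{fixed} curve slips between the obstacles. This probability is squared from one scale to the next, so a union bound over the curves is affordable.
\end{itemize}

\subsection*{Plan of the paper}

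Section~\ref{s:model} defines the model and states the theorem. Section~\ref{s:proof} derives it from Propositions~\ref{p:calm} and~\ref{p:room}, which are proved in Sections~\ref{s:calm} and~\ref{s:room}.

\section{Model and main result}\label{s:model}

The definitions of this section are those of \cite{CDG}. We write $B(z,R)$ for the closed ball, and $B(R)=B(0,R)$.

\subsection{Deterministic model}

Let $\cC$ be the set of continuous maps $h:\R_+\to\R^2$ with $h(0)=0$. A \textbf{configuration} is a set $\overline S=\{(x,h_x):x\in S\}\subset\R^2\times\cC$, where $S$ is finite or countable. The elements of $S$ are the \textbf{germs}. We denote by $\overline S_{|U}$ the part of $\overline S$ with germs in $U$, and translations act on the germs only. Put
\[
g_x(t)=x+h_x(t),\qquad G_x(t)=g_x([0,t]),\qquad G_x(\infty)=g_x(\R_+).
\]
Given $\tau:S\to(0,\infty]$, we say that $x$ \textbf{hits} $y\ne x$ at time $t\in\R_+$ if
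\[
t\le\tau(x)\quad\text{and}\quad g_x(t)\in G_y(t\wedge\tau(y)).
\]
The map $\tau$ is a \textbf{lifetime function} if it has the following two properties.
\begin{itemize}
\item \textbf{Stopping.} If $x$ hits some germ at time $t$, then $\tau(x)=t$.
\item \textbf{Hitting.} If $\tau(x)<\infty$, then $x$ hits some germ at time $\tau(x)$.
\end{itemize}
The \textbf{grain} of $x$ is then $G(x)=G_x(\tau(x))$. If $\tau(x)<\infty$, we say that $x$ is \textbf{stopped} and call $e(x)=g_x(\tau(x))$ its \textbf{tip}.

\subsection{Model driven by a probability measure}

Let $\mu$ be a probability measure on $\cC$, and let $\oxi$ be a Poisson process on $\R^2\times\cC$ with intensity $dx\otimes\mu$ and set of germs $\xi$. The measure $\mu$ is \textbf{tempered} if $\oxi$ almost surely belongs to a measurable, translation-invariant set of configurations on which the lifetime function exists, is unique and is measurable. We then write $\tau$ for the lifetime function of $\oxi$. By uniqueness, it commutes with translations.

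\subsection{Absence of percolation}

Let $\Graph(\oxi)$ be the graph on $\xi$ in which two germs are adjacent when one hits the other. Its connected components are called \textbf{clusters}.

The \textbf{loop property} holds at scale $\alpha>0$ if there are $r(\alpha)\in(0,\alpha)$ and a measurable set of configurations $\cL(\alpha)$ such that:
\begin{enumerate}
\item $\P[\oxi\in\cL(\alpha)]>0$.
\item Whether $\overline S\in\cL(\alpha)$ depends only on $\overline S_{|B(\alpha)}$.
\item On the event $\{\oxi\in\cL(\alpha)\}$, let $Y=\xi\cap B(\alpha)$ and let $\sigma$ be the lifetime function of the finite configuration $\oxi_{|B(\alpha)}$. Then $Y$ has at least two germs, they hit one another in a cyclic order, and $\sigma\le\alpha$. Moreover, the compact set
\[
\Lambda=\bigcup_{y\in Y}G_y(\sigma(y))
\]
lies in $\mathring B(\alpha)\setminus B(r(\alpha))$ and separates $B(r(\alpha))$ from $\R^2\setminus\mathring B(\alpha)$.
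\end{enumerate}
When $\oxi-c\in\cL(\alpha)$, we say that $\oxi$ has an \textbf{$\alpha$-loop at $c$}, and we use $Y,\sigma,\Lambda$ for the corresponding objects in $B(c,\alpha)$.

\begin{theorem}[Coupier, Dereudre and Gou\'er\'e \cite{CDG}]\label{t}
Let $\mu$ be tempered and let $h$ have law $\mu$. Assume that the loop property holds at every scale $\alpha>0$, and that for some $\theta>0$ the variable $V=\sup_{t\le\theta}\|h(t)\|$ satisfies $\E[V^2]<\infty$. Then almost surely every cluster of $\Graph(\oxi)$ is finite.
\end{theorem}

These assumptions are in force from now on, and null events are discarded without mention.

\section{Proof of Theorem \ref{t}}\label{s:proof}

\subsection{Preliminaries on mass transport}

\begin{lemma}\label{l:mtp}
Suppose that a point $\varphi(x)\in\R^2$ is assigned to some of the germs $x\in\xi$, by a measurable rule which commutes with translations. Then every bounded set contains $\varphi(x)$ for only finitely many $x$.
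\end{lemma}

\begin{proof}
For $i,j\in\Z^2$, let $Q_i=i+[0,1)^2$ and $M(i,j)=\E\,\#\{x\in\xi\cap Q_i:\varphi(x)\in Q_j\}$. Stationarity gives $\sum_iM(i,j)=\sum_iM(0,j-i)\le1$ for every $j$.
\end{proof}

\subsection{Absence of forward percolation is sufficient}

A \textbf{visitor} of $p\in\R^2$ is a germ $x$ with $p\in G(x)$, and its \textbf{arrival time} is the first $t$ with $g_x(t)=p$. Of two visitors, the later one (each of them, in case of a tie) hits the other on arrival, and is therefore stopped with tip $p$. By Lemma~\ref{l:mtp} applied to the tips, every point has finitely many visitors. We rank them by arrival time, breaking ties lexicographically.

If $x$ is stopped, its \textbf{successor} $s(x)$ is the first visitor of $e(x)$ other than $x$, and $a(x)$ is the arrival time of $s(x)$ at $e(x)$. By the Hitting property these are well defined and $a(x)\le\tau(x)$, so $x$ hits $s(x)$. If $x$ is not stopped, we put $s(x)=x$. From the previous paragraph we get:
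\begin{equation}\label{e:visitors}
\begin{array}{c}
\text{if $w$ is the first visitor of $p$, then any other visitor $y$ arrives at time $\tau(y)$,}\\
\text{so that $e(y)=p$ and $s(y)=w$.}
\end{array}
\end{equation}
The \textbf{forward set} of $x$ is $\For(x)=\{x,s(x),s(s(x)),\dots\}$. If it is finite, it contains exactly one cycle of $s$, and $\rt(x)$ denotes the lexicographically smallest germ of this cycle.

\begin{lemma}\label{l:root}
If $\For(x)$ is finite, then the cluster of $x$ is finite and all its germs have the same root.
\end{lemma}

\begin{proof}
Two adjacent germs visit a common point. By \eqref{e:visitors}, the first visitor of that point belongs to both forward sets. So if one of the two germs has a root, the other has the same root. Finiteness follows from Lemma~\ref{l:mtp} applied to $\varphi=\rt$.
\end{proof}

It remains to prove that all forward sets are finite.

\subsection{The number of traps is finite}

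For $w\in\xi$ let
\[
u(w)=\sup\{a(y): y\text{ is stopped and }s(y)=w\}\le\tau(w),\qquad \sup\emptyset=0 .
\]
After time $u(w)$, the grain of $w$ is no longer needed to stop other germs. A point $c$ is \textbf{$\alpha$-free} if
\begin{equation}\label{e:free}
w\in\xi,\quad t\le\tau(w),\quad g_w(t)\in B(c,\alpha)\qquad\Longrightarrow\qquad t>u(w)\vee\alpha .
\end{equation}
For $o\in\xi$, let $\Trap_\alpha(o)$ be the set of $\alpha$-free points $c\in r(\alpha)\Z^2$ such that $B(c,r(\alpha))$ meets the grain of some element of $\For(o)$.

\begin{lemma}\label{l:traps}
Let $\alpha>0$. Almost surely, $\Trap_\alpha(o)$ is finite for every $o\in\xi$.
\end{lemma}

\begin{proof}
Fix $c\in r(\alpha)\Z^2$. Let $\overline\eta$ be an independent copy of $\oxi$, and let $\oxi'=\oxi_{|B(c,\alpha)^c}\cup\overline\eta_{|B(c,\alpha)}$, which has the law of $\oxi$. We claim that
\begin{equation}\label{e:insert}
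\text{if $c\in\Trap_\alpha(o)$ in $\oxi$ and $\overline\eta$ has an $\alpha$-loop at $c$, then $\rt(o)\in B(c,\alpha)$ in $\oxi'$.}
\end{equation}
By \eqref{e:free} with $t=0$, the ball $B(c,\alpha)$ contains no germ of $\xi$. So $\xi'$ consists of all the old germs and of the set $Y$ of new germs forming the loop. Put $\tau'=\sigma$ on $Y$ and
\[
\tau'(w)=\tau(w)\wedge\inf\{t:g_w(t)\in\Lambda\}\qquad(w\in\xi).
\]
By \eqref{e:free} we have $\tau'(w)\ge u(w)$, and no old grain enters $B(c,\alpha)$ by time $\alpha$. Let us check that $\tau'$ is a lifetime function of $\oxi'$, and hence the only one.

\emph{Stopping.} Let $x$ hit $y$ at time $t$ under $\tau'$. If both are old, this is also a hit under $\tau$, so $t=\tau(x)\ge\tau'(x)\ge t$. If both are new, it is a hit under $\sigma$. If $x$ is old and $y$ is new, then $g_x(t)\in\Lambda$, so $\tau'(x)=t$. A new germ cannot hit an old one, because it stays in $B(c,\alpha)$ and is stopped by time $\alpha$.

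\emph{Hitting.} New germs hit new germs. Let $x$ be old with $\tau'(x)<\infty$. If $g_x(\tau'(x))\in\Lambda$, then $\tau'(x)>\alpha$ and $x$ hits a new germ. Otherwise $\tau'(x)=\tau(x)$, and $x$ still hits $s(x)$ because $a(x)\le u(s(x))\le\tau'(s(x))$.

Now follow the old successors from $o$ to the first germ whose old grain meets $B(c,r(\alpha))$. That grain meets $\Lambda$ by the separation property, so this germ hits a new germ under $\tau'$. As we have just seen, each earlier germ of the sequence hits either a new germ or its old successor. Thus $o$ is in the cluster of a new germ in $\oxi'$. The successor of a new germ is new, since no old germ reaches its tip by time $\alpha$. The new germs therefore have their roots in $Y$, and \eqref{e:insert} follows from Lemma~\ref{l:root}.

Let $Q$ be a unit square. By \eqref{e:insert} and independence,
\[
\P[\oxi\in\cL(\alpha)]\;\E\,\#\{o\in\xi\cap Q:c\in\Trap_\alpha(o)\}\le\E\,\#\{o\in\xi\cap Q:\rt(o)\in B(c,\alpha)\}.
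\]
Sum over $c\in r(\alpha)\Z^2$. A germ has at most one root, which lies in a bounded number of the balls $B(c,\alpha)$. Hence $\E\sum_{o\in\xi\cap Q}\#\Trap_\alpha(o)<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t} using Propositions \ref{p:calm} and \ref{p:room}}

A point $z\in\R^2$ is \textbf{$\ell$-calm} if:
\begin{itemize}
\item[(C1)] every grain meeting $B(z,4\ell)$ has its germ in $B(z,7\ell)$;
\item[(C2)] every grain meeting $B(z,3\ell)$ has diameter at most $\ell$.
\end{itemize}
A \textbf{gauge} is a measurable, translation-invariant function $\beta$ from finite configurations to $(0,\infty)$.

\begin{prop}\label{p:calm}
For every gauge $\beta$, there are $\ell\ge2$ and $\alpha>0$ such that the following holds almost surely. For every unbounded connected set $\Gamma\subset\R^2$, there are $\ell$-calm points $z$ of arbitrarily large norm such that $\Gamma$ meets $B(z,\ell)$ and $\beta(\oxi_{|B(z,7\ell)})>\alpha$.
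\end{prop}

\begin{prop}\label{p:room}
There is a gauge $\beta$ such that the following holds almost surely. Let $\ell\ge2$, let $z$ be $\ell$-calm and let $0<\alpha<\beta(\oxi_{|B(z,7\ell)})$. If $\For(x)$ is infinite and $G(x)$ meets $B(z,\ell)$, then $G(x)$ meets $B(c,r(\alpha))$ for some $\alpha$-free point $c\in r(\alpha)\Z^2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t}]
Take $\beta$ from Proposition~\ref{p:room}, and then $\ell$ and $\alpha$ from Proposition~\ref{p:calm}. Suppose that $\For(o)$ is infinite. The union $\Gamma$ of its grains is connected, and it is unbounded since it contains infinitely many germs. For each point $z$ given by Proposition~\ref{p:calm}, the grain of some $x\in\For(o)$ meets $B(z,\ell)$. Proposition~\ref{p:room} then provides $c\in\Trap_\alpha(o)$, and $\|c-z\|\le2\ell+r(\alpha)$ by (C2). So $\Trap_\alpha(o)$ is unbounded, which contradicts Lemma~\ref{l:traps}. All forward sets are therefore finite, and so are all clusters by Lemma~\ref{l:root}.
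\end{proof}

\section{Proof of Proposition \ref{p:calm}: study of calm points}\label{s:calm}

\subsection{Obstacles}

Write $r_0=r(\theta)$ and $V(x)=\sup_{t\le\theta}\|h_x(t)\|$. Let $c\in\R^2$ and $U\supset B(c,\theta)$. We call $c$ a \textbf{$U$-obstacle} if $\oxi$ has a $\theta$-loop at $c$ and $G_x(\theta)\cap B(c,\theta)=\emptyset$ for every germ $x\in U\setminus B(c,\theta)$. This event depends only on $\oxi_{|U}$ and decreases with $U$. An \textbf{obstacle} is an $\R^2$-obstacle.

The number of germs $x\notin B(c,\theta)$ such that $G_x(\theta)$ meets $B(c,\theta)$ is independent of $\oxi_{|B(c,\theta)}$, and is Poisson with mean at most $\pi\E[(V+\theta)^2]<\infty$. Hence
\[
\kappa:=\P[c\text{ is an obstacle}]>0 .
\]

\begin{lemma}\label{l:obstacle}
If $c\in r_0\Z^2$ is an obstacle and $x\in\xi\setminus B(c,\theta)$, then $G(x)$ avoids $B(c,r_0)$.
\end{lemma}

\begin{proof}
We first show that the loop does form, that is, $\tau=\sigma$ on $Y$. If not, choose $y\in Y$ with $\tau(y)\ne\sigma(y)$ for which $t=\tau(y)\wedge\sigma(y)$ is minimal. Then $t\le\theta$, and $\tau\wedge t=\sigma\wedge t$ on $Y$. Under one of the two functions, $y$ hits a germ at time $t$. That germ is in $Y$, since $g_y(t)\in B(c,\theta)$ and $c$ is an obstacle. A hit at time $t$ involves only the lifetimes truncated at $t$, so it occurs under both functions. Thus $\tau(y)=\sigma(y)=t$, a contradiction.

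To reach $B(c,r_0)$, the path $g_x$ must meet $\Lambda$ strictly earlier. It does so after time $\theta$, and then it hits a germ of $Y$ and stops.
\end{proof}

\subsection{Cells and leaks}

Let $L\ge\theta\vee2$ be a parameter and put $L_n=100^nL$. A \textbf{cell} of level $n\ge0$ is a point $z\in L_n\Z^2$, considered together with its level. Its \textbf{core} and its \textbf{domain} are
\[
C_z=B(z,4L_n),\qquad D_z=B(z,7L_n).
\]
For $n\ge1$, its \textbf{children} are the cells of level $n-1$ in $B(z,5L_n)$. There are at most $N=1001^2$ of them, and their domains lie in $B(z,6L_n)$. Two children are \textbf{apart} if their domains are disjoint, in which case the configurations in these domains are independent.

\begin{lemma}\label{l:three}
Let $z$ be a cell of level $n\ge1$. Let $\Gamma$ be a connected set which contains a point $p\in C_z$ and is not contained in $B(p,L_n/2)$. Then $z$ has three children $z'$, pairwise apart, such that $\Gamma$ meets $B(z',L_{n-1})$ and $C_{z'}\subset B(p,L_n)$. In particular $C_{z'}\subset C_z$ if $p\in B(z,3L_n)$.
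\end{lemma}

\begin{proof}
Take points of $\Gamma$ at distances $0$, $L_n/4$ and $L_n/2$ from $p$, and a cell of level $n-1$ within distance $L_{n-1}$ of each. These cells lie in $B(p,51L_{n-1})$, and their mutual distances are at least $23L_{n-1}$.
\end{proof}

Let $g:\R_+\to\R^2$ be a continuous path starting outside $D_z$. We define by induction what it means for $g$ to \textbf{leak} into $z$.
\begin{itemize}
\item At level $0$: the path reaches $C_z$, and until it first does so it avoids $B(c,r_0)$ for every $D_z$-obstacle $c\in r_0\Z^2\cap B(z,5L)$.
\item At level $n\ge1$: the path leaks into two children of $z$ which are apart.
\end{itemize}
This depends only on $g$ and $\oxi_{|D_z}$. Let $q_n$ be the supremum of the probability of a leak, over all cells $z$ of level $n$ and all deterministic paths starting outside $D_z$.

\begin{lemma}\label{l:leak}
If $L$ is large enough, then $q_n\le2^{-2^n}$ for all $n\ge0$.
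\end{lemma}

\begin{proof}
By independence, $N^2q_n\le(N^2q_{n-1})^2$. So it is enough to show that $q_0\to0$ as $L\to\infty$.

Fix $j\ge1$, put $d=L/(4j)$, and take $L$ so large that $d>\theta$. Before it reaches $C_z$, a path coming from outside $D_z$ meets the circles of center $z$ and radii $4L+(i-\frac12)L/j$, for $1\le i\le j$. Choose $c_i\in r_0\Z^2$ within distance $r_0$ of such a meeting point on the $i$-th circle. Then $c_i\in B(z,5L)$, and the balls $B(c_i,d)$ are disjoint. If the path leaks, no $c_i$ is an obstacle. The events ``$c_i$ is a $B(c_i,d)$-obstacle'' are independent and have probability at least $\kappa$. Therefore
\[
q_0\le(1-\kappa)^j+j\,\P[0\text{ is a $B(d)$-obstacle but not an obstacle}].
\]
The last event decreases to the empty set as $d\to\infty$. Let $L\to\infty$, and then $j\to\infty$.
\end{proof}

\subsection{Good cells and choice of constants}

Let $\beta$ be a gauge, and let $m\ge1$ and $\alpha>0$ be two more parameters. All cells of level $0$ are \textbf{good}. A cell $z$ of level $n\ge1$ is \textbf{bad} if one of the following occurs, and good otherwise.
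\begin{itemize}
\item[(B1)] Two children of $z$ which are apart are bad.
\item[(B2)] Some germ $x\in D_z$ has $V(x)>L_{n-1}$.
\item[(B3)] $n\ge m$, and $g_x$ leaks into $z'$ for some child $z'$ of $z$ and some germ $x\in D_z\setminus D_{z'}$.
\item[(B4)] $n=m$ and $\beta(\oxi_{|D_z})\le\alpha$.
\end{itemize}
Whether $z$ is bad depends only on $\oxi_{|D_z}$.

\begin{lemma}\label{l:good}
One can choose $L$, $m$ and $\alpha$ so that, almost surely, the cell of level $n$ at the origin is good for all large $n$.
\end{lemma}

\begin{proof}
Let $b_n$ be the supremum, over cells of level $n$, of the probability of being bad. Let $\delta_n$ be the same supremum for the union of (B2), (B3) and (B4). Then $b_0=0$ and, by independence,
\[
b_n\le N^2b_{n-1}^2+\delta_n .
\]
Take $L$ large enough for Lemma~\ref{l:leak}. We bound (B2) and (B3) by the expected number of germs involved. For (B3), we condition on the configuration outside $D_{z'}$, which is independent of $\oxi_{|D_{z'}}$. This gives
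\[
\sum_{n\ge1}\delta_n\le49\pi\sum_{n\ge1}L_n^2\,\P[V>L_{n-1}]+49\pi N\sum_{n\ge m}L_n^2\,2^{-2^{n-1}}+\P\big[\beta(\oxi_{|B(7L_m)})\le\alpha\big].
\]
The first sum on the right is at most $2\cdot10^4\,\E[V^2;V>L]$, which tends to $0$ as $L\to\infty$. For fixed $L$, the second sum tends to $0$ as $m\to\infty$. For fixed $L$ and $m$, the last term tends to $0$ with $\alpha$. Choosing $L$, $m$ and $\alpha$ in this order, we obtain $\sum_n\delta_n\le1/(4N^2)$.

By induction, $b_n\le1/(2N^2)$ for all $n$. Hence $b_n\le b_{n-1}/2+\delta_n$, so $\sum_nb_n<\infty$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

We keep this choice of constants and set $\ell=L_m$.

\subsection{Distant grains do not enter good cells}

A \textbf{tower} is an infinite sequence $(z_k)_{k\ge n}$ of good cells, where $z_k$ has level $k$ and is a child of $z_{k+1}$. Along a tower, the balls $B(z_k,6L_k)$ increase, and the domains increase to the whole plane. The tower is \textbf{nested} if the cores increase as well.

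\begin{lemma}\label{l:tower}
Let $(z_k)_{k\ge n}$ be a tower and let $x\in\xi\setminus D_{z_n}$.
\begin{enumerate}
\item $G_x(\theta)$ avoids $B(z_n,6L_n)$.
\item If $G(x)$ meets $C_{z_n}$, then $g_x$ leaks into $z_n$.
\item If the tower is nested and $n\ge m-1$, then $G(x)$ avoids $C_{z_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\ge n$ be such that $x\in D_{z_{k+1}}\setminus D_{z_k}$.

1. Since (B2) fails for $z_{k+1}$, we have $V(x)\le L_k$. So $G_x(\theta)$ avoids $B(z_k,6L_k)$, which contains $B(z_n,6L_n)$.

2. We argue by induction on $n$, for all towers at once. Let $n=0$. By Item 1, applied to all germs outside $D_{z_0}$, every $D_{z_0}$-obstacle $c\in r_0\Z^2\cap B(z_0,5L)$ is an obstacle. By Lemma~\ref{l:obstacle}, $G(x)$ avoids the corresponding balls $B(c,r_0)$. As $G(x)$ contains the path $g_x$ up to its first visit to $C_{z_0}$, this path leaks.

Let $n\ge1$. Lemma~\ref{l:three}, with $\Gamma=G(x)$, gives three children of $z_n$ which are pairwise apart and whose cores meet $G(x)$. Since (B1) fails for $z_n$, two of them are good. Each of these two extends the tower by one level and has $x$ outside its domain. By induction, $g_x$ leaks into both, and hence into $z_n$.

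3. Otherwise $G(x)$ meets $C_{z_k}$. By Item 2, $g_x$ then leaks into $z_k$, and (B3) occurs for $z_{k+1}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:calm}}

Let $(z_k)_{k\ge m}$ be a nested tower. Then $\beta(\oxi_{|B(z_m,7\ell)})>\alpha$ because (B4) fails. Let us check that $z_m$ is $\ell$-calm. Property (C1) is Item 3 of Lemma~\ref{l:tower}. For (C2), suppose that $G(x)$ meets $B(z_m,3\ell)$ and has diameter greater than $\ell$. Lemma~\ref{l:three} gives three children of $z_m$, pairwise apart, whose cores meet $G(x)$ and lie in $C_{z_m}$. At most one of them is bad, and at most one has $x$ in its domain. A remaining child extends the nested tower to level $m-1$, and this contradicts Item 3 of Lemma~\ref{l:tower}.

Now let $\Gamma$ be unbounded and connected. For every large $n>m$, the set $\Gamma$ contains a point $p$ with $\|p\|=3L_n$, and by Lemma~\ref{l:good} the cells of levels $n,n+1,\dots$ at the origin form a nested tower. One of the three children given by Lemma~\ref{l:three} is good. It is a cell $z_{n-1}$ which extends the nested tower, such that $\Gamma$ meets $B(z_{n-1},L_{n-1})$ and $C_{z_{n-1}}\subset B(p,L_n)$. Repeat this step with a point of $\Gamma\cap B(z_{n-1},L_{n-1})$, and so on down to level $m$. We obtain a nested tower starting at a cell $z_m\in B(p,L_n)$ such that $\Gamma$ meets $B(z_m,\ell)$. Since $\|z_m\|\ge2L_n$ and $n$ is arbitrarily large, the proposition follows.\qed

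\section{Proof of Proposition \ref{p:room}: study of free points}\label{s:room}

\subsection{Lifetimes take finitely many values}

For distinct germs $x,y$ and $v\in[0,\infty]$, let
\[
f_{xy}(v)=\inf\{t\ge0:g_x(t)\in G_y(t\wedge v)\}\in[0,\infty].
\]
This function depends only on the two paths. It is non-increasing, and a finite infimum is attained. Consequently
\begin{equation}\label{e:constant}
f_{xy}(v)=f_{xy}(\infty)\text{ for all }v\ge f_{xy}(\infty),\qquad\text{and}\qquad f_{xy}\equiv\infty\text{ if }f_{xy}(\infty)=\infty .
\end{equation}
If $x$ is stopped and $y=s(x)$, then
\begin{equation}\label{e:formula}
\tau(x)=f_{xy}(v)\quad\text{for every }v\in[a(x),\tau(y)],\text{ and also for $v=\infty$ if }\tau(y)\ge\tau(x).
\end{equation}
Indeed, in both cases $e(x)=g_y(a(x))\in G_y(\tau(x)\wedge v)$. And if $g_x(t)\in G_y(t\wedge v)$ for some $t<\tau(x)$, then $x$ would hit $y$ at time $t$, since $t\wedge v\le\tau(y)$.

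Let $\overline F$ be a configuration with a finite number $k\ge1$ of germs. On each interval $[i,i+1]$, $i=0,1,\dots$, take the coarsest regular dyadic subdivision such that every path of $\overline F$ has oscillation at most $1/k$ on every piece. Let $\cQ\subset\R_+$ be the locally finite set of all subdivision points, and put
\[
\cT_0=\cQ\cup\{\infty\},\qquad\cT_{j+1}=\{f_{xy}(v):x\ne y\in F,\ v\in\cT_j\}.
\]
By \eqref{e:constant} the set $\cT_1$ is finite, and hence so are $\cT_2,\cT_3,\dots$ Let $\cT'$ be the set of finite elements of $\cT_1\cup\dots\cup\cT_k$. Define the finite set
\[
\cT(\overline F)=\{0\}\cup\cT'\cup\big\{\min g_y^{-1}(\{g_x(t)\}):x,y\in F,\ t\in\cT',\ g_x(t)\in g_y(\R_+)\big\}.
\]

\begin{lemma}\label{l:finite}
Let $\overline F\subset\oxi$ be finite and let $x$ be stopped. If every grain meeting $B(e(x),1)$ has its germ in $F$, then $\tau(x)$ and $a(x)$ belong to $\cT(\overline F)$.
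\end{lemma}

\begin{proof}
Put $x_0=x$ and $x_{i+1}=s(x_i)$. Call an index $i$ \emph{final} if $\tau(x_{i+1})\ge\tau(x_i)$ or if $[a(x_i),\tau(x_{i+1})]$ meets $\cQ$. Suppose that $j\le k$ and that no index $i<j$ is final. Then
\[
\infty>\tau(x_0)>\dots>\tau(x_j),
\]
so $x_0,\dots,x_j$ are distinct and stopped.

We show by induction on $i\le j$ that $\|e(x_i)-e(x)\|\le i/k$. If this holds for $i$, then $x_i$ and $x_{i+1}$ belong to $F$, because they visit $e(x_i)\in B(e(x),1)$. If moreover $i<j$, the path of $x_{i+1}$ goes from $e(x_i)$ to $e(x_{i+1})$ during the interval $[a(x_i),\tau(x_{i+1})]$, which avoids $\cQ$. So $\|e(x_{i+1})-e(x_i)\|\le1/k$, which completes the induction.

Thus $x_0,\dots,x_{j+1}\in F$. As $F$ has only $k$ germs, $j=k$ is impossible. Hence there is a first final index $j$, and $j\le k-1$. By \eqref{e:formula} we have $\tau(x_j)\in\cT_1$, and $\tau(x_i)=f_{x_ix_{i+1}}(\tau(x_{i+1}))$ for $i<j$. Therefore $\tau(x)\in\cT_{j+1}$, so $\tau(x)\in\cT'$. Finally, $a(x)$ is the first time at which $g_{x_1}$ visits $g_x(\tau(x))$.
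\end{proof}

\subsection{A point on the grain that no other germ needs}

\begin{lemma}\label{l:piece}
If $\For(x)$ is infinite, then $G(x)$ contains a point which belongs neither to $G_x(u(x))$ nor to any other grain.
\end{lemma}

\begin{proof}
The germ $x$ is stopped. Let $w$ and $w'$ be the first two visitors of $p=e(x)$. By \eqref{e:visitors}, $s(w')=w$ and $w\in\For(x)$. If $w$ were stopped with tip $p$, we would have $s(w)=w'$, and $\For(x)$ would be finite. So $w$ does not have tip $p$, and in particular $w\ne x$. By \eqref{e:visitors} again, $x$ arrives at $p$ at time $\tau(x)$, and every germ with tip $p$ has successor $w$.

The germs $y$ with $s(y)=x$ therefore satisfy $a(y)<\tau(x)$. They are finitely many by Lemma~\ref{l:mtp}, since their tips lie in the compact set $G(x)$. Hence $u(x)<\tau(x)$ and $p\notin G_x(u(x))$. Being connected, $G(x)$ contains a point $p'$ outside the two disjoint non-empty closed sets $G_x(u(x))$ and $\{p\}$. As $p'\ne e(x)$, the germ $x$ is the first visitor of $p'$. Any other visitor $y$ would satisfy $s(y)=x$ and $p'=g_x(a(y))\in G_x(u(x))$, which is false.
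\end{proof}

\subsection{Proof of Proposition \ref{p:room}}

Let $\overline F$ be a finite configuration. Consider all choices of a germ $x\in F$, a time $t\in\cT(\overline F)$ and a family $(u_w)_{w\in F}$ of times in $\cT(\overline F)$ such that
\begin{equation}\label{e:choice}
G_x(t)\not\subset\bigcup_{w\in F}G_w(u_w).
\end{equation}
The union is compact and contains $F$, and $G_w(\alpha)$ shrinks to $\{w\}$ as $\alpha\to0$. So for each choice, and for all small enough $\alpha>0$,
\begin{equation}\label{e:gap}
\text{there is $p\in G_x(t)$ such that $B(p,2\alpha)$ avoids }\bigcup_{w\in F}G_w(u_w\vee\alpha).
\end{equation}
Let $\beta(\overline F)$ be the supremum of the $\alpha\le1/2$ for which \eqref{e:gap} holds for every choice. It is positive because there are finitely many choices, and \eqref{e:gap} holds for all $\alpha<\beta(\overline F)$ by monotonicity. The function $\beta$ is translation invariant. It is measurable, since it is built by countably many operations from hitting times of closed sets and distances to compact sets. So $\beta$ is a gauge.

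Let $\ell,z,\alpha,x$ be as in the proposition, and put $\overline F=\oxi_{|B(z,7\ell)}$. Let $W$ be the set of germs whose grain meets $G(x)+B(1)$. By (C2), $G(x)\subset B(z,2\ell)$. By (C2) again, the grains of $W$ lie in $B(z,3\ell+1)$. Since $3\ell+2\le4\ell$, property (C1) shows that $W\subset F$, and that Lemma~\ref{l:finite} applies to every stopped germ whose tip lies on a grain of $W$. Hence $\tau(x)\in\cT(\overline F)$, and $u(w)\in\cT(\overline F)$ for all $w\in W$.

Take $t=\tau(x)$, with $u_w=u(w)$ for $w\in W$ and $u_w=0$ for $w\in F\setminus W$. As $G_w(u_w)\subset G(w)$, Lemma~\ref{l:piece} gives \eqref{e:choice}. Let $p\in G(x)$ be as in \eqref{e:gap}, and choose $c\in r(\alpha)\Z^2$ with $p\in B(c,r(\alpha))$. Then
\[
B(c,\alpha)\subset B(p,2\alpha)\subset G(x)+B(1).
\]
Only the grains of germs $w\in W$ can enter $B(c,\alpha)$, and by \eqref{e:gap} they do so only after time $u(w)\vee\alpha$. Thus $c$ is $\alpha$-free.\qed

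\end{document}
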